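\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\nb}{\overline{\nabla}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}

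\title[A Cartan connection for Levi degenerate CR manifolds]
{A short construction of a Cartan connection\\ for 5-dimensional Levi
degenerate CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Medori and Spiro showed that every 5-dimensional, uniformly 2-nondegenerate CR
manifold has a canonical Cartan connection, modelled on the projective
completion of the tube over the future light cone. We give a short,
self-contained proof, which uses neither prolongations nor Lie algebra
cohomology. The principal bundle is a bundle of frames of a symplectic vector
bundle of rank four. The Cartan connection is the connection form of a linear
connection, which is found by solving a triangular system of ten scalar
equations and taking one commutator.
\end{abstract}

\maketitle

\section{Introduction}

The Levi form of a real hypersurface in $\bC^3$ can degenerate everywhere
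without the hypersurface being locally a product with $\bC$. The standard
example is
$$\cT=\{\,z\in\bC^3:\ (\Re z^1)^2+(\Re z^2)^2=(\Re z^3)^2,\ \Re z^3>0\,\},$$
the tube over the future light cone. Its Levi form has rank one, and it is
2-nondegenerate at every point. Following Medori and Spiro \cite{MS}, we call
\emph{girdled} any 5-dimensional CR manifold of hypersurface type with these two
properties. The tube is open and dense in a homogeneous girdled manifold
$M_o=\SO^o_{3,2}/H\subset\bC P^4$, which serves as the model for the whole
class (see \cite{FK} and \S\ref{model}).

A \emph{Cartan connection on $M$ modelled on $G/H$} consists of a principal
$H$-bundle $\pi:Q\to M$ and a 1-form $\varpi$ on $Q$, with values in
$\fg=Lie(G)$, such that:
\begin{itemize}
\item[--] $\varpi$ maps each tangent space isomorphically onto $\fg$;
\item[--] $\varpi$ takes the value $\xi$ on the fundamental vector field of
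$\xi\in\fh=Lie(H)$;
\item[--] $R_h^*\varpi=\Ad_{h^{-1}}\varpi$ for all $h\in H$.
\end{itemize}
The purpose of this paper is to give a simple proof of the main theorem of
\cite{MS}, in the following form.

\begin{theo}\label{main}
Every smooth girdled CR manifold $M$ has a Cartan connection $(Q,\varpi)$,
modelled on $M_o=\SO^o_{3,2}/H$, which is canonical in the following sense. Let
$M'$ be a second girdled manifold, with Cartan connection $(Q',\varpi')$.
\begin{itemize}
\item[a)] Each local CR equivalence $f:\cU\subset M\to M'$ has a natural lift
to a map of $H$-bundles $\wt f:Q|_{\cU}\to Q'$, and $\wt f^*\varpi'=\varpi$.
\item[b)] Let $\cV\subset Q$ be an open set with connected fibres, for instance
$\cV=Q|_{\cU}$. Each local diffeomorphism $\Psi:\cV\to Q'$ with
$\Psi^*\varpi'=\varpi$ is the restriction of such a lift.
\end{itemize}
Moreover, $\varpi$ induces the CR structure of $M$ (see \eqref{induces}), and
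it is flat if and only if $M$ is locally CR equivalent to $M_o$.
\end{theo}

The proof in \cite{MS} (see also \cite{MS1}) adapts Tanaka's prolongation. It
builds a tower of frame bundles, normalises several torsions at each level with
the help of Kostant's theory, and lifts the group action from each level to the
next. Other solutions of the equivalence problem are due to Isaev and Zaitsev
\cite{IZ}, Pocchiola \cite{Po}, Foo and Merker \cite{FM} and Gregorovi\v c
\cite{Gr}. They produce absolute parallelisms, for which equivariance under all
of $H$ is not required; for the parallelism of \cite{IZ} it fails in general.

Our proof works with a vector bundle over $M$, so that equivariance is
automatic. It has three steps.
\begin{itemize}
\item[1)] The CR structure defines a symplectic vector bundle $W$ of rank four
and a Lagrangian subbundle $L\subset W^\bC$. The bundle $Q$ consists of the
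frames of $W$ adapted to $L$.
\item[2)] Locally, the CR structure is given by one function $F(x,y,p,q)$,
holomorphic in $q$. A short computation with $F$ gives a canonical
\emph{complex} connection $\nabla$ on $W^\bC$.
\item[3)] A commutator of $\nabla$ with its conjugate gives a canonical
\emph{real} connection $D$ on $W$. Its connection form on $Q$ is $\varpi$.
\end{itemize}
Our normalisation is not the one of \cite{MS}, and we do not claim that the two
Cartan connections coincide.

Several ingredients come from earlier work. The bundle $W$ is the standard
tractor bundle of contact projective geometry, and condition (N1) below imitates
Fox's ambient connection \cite{Fo}. The passage from tractor connections to
Cartan connections is classical (see \cite{CG}). Step 2 is a complex version of
the geometry of the equation $y'''=F(x,y,y',y'')$ up to contact transformations,
due to Chern \cite{Ch} and to Sato and Yoshikawa \cite{SY}. Explicit formulas
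for that geometry are in \cite{GN}, where our function $-A_{tvv}$ is called
$K$. Our condition (N3) is close to the normalisations of \cite{IZ}. The contact
leaf space of the Levi foliation is used in \cite{SZ}, and links with contact
projective structures appear in \cite{MaS} and, for para-CR structures, in
\cite{MN}. We know of no earlier occurrence of Step 3. None of the results of
these papers is used in the proof.

Sections \ref{prelim} and \ref{model} introduce adapted coordinates and describe
the model. The three steps are carried out in \S\ref{bundle}, \S\ref{complex}
and \S\ref{real}, and Theorem \ref{main} is deduced in \S\ref{cartan}.

\medskip
\noindent{\it Notation.} All objects are $C^\infty$. Forms and connections are
extended $\bC$-linearly to complex vectors. If $\mathcal K$ is a bundle,
$X\in\mathcal K$ may also mean that $X$ is a local section of $\mathcal K$.

\section{Preliminaries}\label{prelim}

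\subsection{Girdled CR manifolds}
Let $(M,\cD,J)$ be a 5-dimensional CR manifold of hypersurface type. Thus
$\cD\subset TM$ has rank four, and the eigenbundles $\cD^{10}$, $\cD^{01}$ of
$J$ are involutive. We write $V=V^{10}+V^{01}$ for $V\in\cD^\bC$. A
\emph{defining form} is a local real 1-form $\vartheta$ with kernel $\cD$, and
the \emph{Levi kernel} is $\cE=\ker (d\vartheta|_{\cD})$.

The manifold is girdled when $\cE$ has rank two and, at every point,
\begin{equation}\label{nondeg}
[\cE^{10},\cD^{01}]\not\subset\cE^{10}+\cD^{01}.
\end{equation}
Here $\cE^{10}$, $\cE^{01}$ are the eigenbundles of $J$ in $\cE^\bC$. Since
$\cE$ is the Cauchy characteristic distribution of $\cD$, it is involutive and
$[\cE,\cD]\subset\cD$.

The Levi form has rank one, so it has a sign. We call $\vartheta$
\emph{positive} if $i\,d\vartheta(Y,\ol Y)>0$ for
$Y\in\cD^{01}\setminus\cE^{01}$. Two positive defining forms differ by a factor
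$\lambda^2$, where $\lambda$ is a positive function.

\subsection{Adapted coordinates}

\begin{lem}\label{coord}
Around each point of a girdled CR manifold there are coordinates $x,y,p\in\bR$
and $q\in\bC$, with $\Im q>0$, such that $\vartheta=dy-p\,dx$ is a positive
defining form and $\cD^{01}$ is spanned by
\begin{equation}\label{Z}
\p_{\bar q}\qquad\text{and}\qquad Z=\p_x+p\,\p_y+q\,\p_p+F\,\p_q,
\qquad\text{where}\quad \p_{\bar q}F=0 .
\end{equation}
In these coordinates $\cE^{01}$ is spanned by $\p_{\bar q}$.
\end{lem}

\begin{proof}
Locally, $\cD$ projects to a contact distribution on the 3-dimensional space of
leaves of $\cE$. Darboux's theorem gives coordinates $x,y,p$ on this space with
$\cD=\ker\vartheta$, $\vartheta=dy-p\,dx$. After changing the signs of $y$ and
$p$ if necessary, $\vartheta$ is positive.

Let $Y\in\cD^{01}$ be nowhere in $\cE^{01}$. Since
$i\,(dx\wedge dp)(Y,\ol Y)>0$, we may rescale $Y$ so that $Yx=1$. Then $Yy=p$,
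and the function $q=Yp$ has $\Im q>0$. For $V\in\cE^\bC$,
$$[V,Y]x=0,\qquad [V,Y]y=0,\qquad [V,Y]p=Vq .$$
So $[V,Y]$ lies in $\cE^{10}+\cD^{01}=\cE^\bC+\bC Y$ exactly when $Vq=0$.
Integrability now gives $Vq=0$ for $V\in\cE^{01}$, and \eqref{nondeg} gives
$Vq\neq0$ for $0\neq V\in\cE^{10}$. Hence $(x,y,p,q)$ is a chart and
$\p_{\bar q}$ spans $\cE^{01}$. Subtracting a multiple of $\p_{\bar q}$ from
$Y$, we obtain a field $Z$ of the form \eqref{Z}. Finally,
$[\p_{\bar q},Z]=(\p_{\bar q}F)\,\p_q$ lies in $\cD^{01}$, so $\p_{\bar q}F=0$.
\end{proof}

We call such coordinates \emph{adapted}. In them,
\begin{equation}\label{brackets}
[\p_q,Z]=\p_p+F_q\,\p_q,\qquad [\p_p,Z]=\p_y+F_p\,\p_q .
\end{equation}
The first formula shows that, conversely, \eqref{Z} defines a girdled structure
for any $F$ that is holomorphic in $q$.

\section{The homogeneous model in symplectic terms}\label{model}

Let $(\cdot,\cdot)$ be the complex bilinear extension to $\bC^5$ of the standard
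form of signature $(3,2)$, negative in the coordinates $\tau^3,\tau^4$. The
model is the $\SO^o_{3,2}$-orbit
$$M_o=\{\,[\tau]\in\bC P^4:\ (\tau,\tau)=(\ol\tau,\tau)=0,\
\Im(\tau^3\ol{\tau^4})>0\,\}.$$
We describe it through the isomorphism
$\mathfrak{so}_{3,2}\simeq\fsp_4(\bR)$.

Let $(W,\Omega)$ be a real symplectic space of dimension four. A \emph{marked
plane} is a pair $(\ell,L)$, where $L\subset W^\bC$ is a Lagrangian plane with
\begin{equation}\label{marked}
\dim_\bC (L\cap\ol L)=1,\qquad
i\,\Omega(v,\ol v)>0\quad\text{for } v\in L\setminus\ol L,
\end{equation}
and $\ell$ is one of the two real half-lines in $L\cap\ol L$. A basis
$(e,v_1,v_2,w)$ of $W$ is \emph{adapted} to $(\ell,L)$ if $e\in\ell$,
$v_1+iv_2\in L$, and
$$\Omega(e,w)=\Omega(v_1,v_2)=1,\qquad \Omega(v_1,w)=\Omega(v_2,w)=0 .$$
One obtains all adapted bases by choosing in turn $e$, then $v_1+iv_2$, then
$w$. These choices range over copies of $\bR_+$, $S^1\times\bC$ and $\bR$.
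Therefore the symplectic group is transitive on marked planes, and the
stabiliser of one of them is connected and 5-dimensional.

Now fix a symplectic form $\Omega_o$ on $\bR^4$ and put $\fg=\fsp_4(\bR)$. The
wedge product is a form of signature $(3,2)$ on
$\ker\Omega_o\subset\Lambda^2\bR^4$, and this gives the double covering
$\Sp_4(\bR)\to\SO^o_{3,2}$. The Pl\"ucker embedding identifies the Lagrangian
planes $L\subset\bC^4$ with the points of the quadric $(\tau,\tau)=0$. The
equation $(\ol\tau,\tau)=0$ then means $L\cap\ol L\ne0$, and the real points are
the planes with $L=\ol L$. So $M_o$ is an orbit of planes with
$\dim(L\cap\ol L)=1$. Replacing $\Omega_o$ by $-\Omega_o$ if necessary, it is
the orbit \eqref{marked}.

Fix a marked plane $(\ell_o,L_o)$ in $\bR^4$ and let $H\subset\Sp_4(\bR)$ be its
stabiliser. The stabiliser of $L_o$ alone is $\{\pm1\}\times H$. Hence the
covering maps $H$ isomorphically onto the isotropy group of $M_o$ at $L_o$, and
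we identify these two groups. Put
$$\fq=\{\,\xi\in\fg^\bC:\ \xi L_o\subset L_o\,\}.$$
The holomorphic tangent space of the quadric at $L_o$ is $\fg^\bC/\fq$. So the
antiholomorphic bundle of $M_o$ has fibre $\fq/\fh^\bC$ at $L_o$. Accordingly,
we say that a Cartan connection $(Q,\varpi)$ modelled on $M_o$ \emph{induces the
CR structure} of $M$ if, at every point of $Q$,
\begin{equation}\label{induces}
\varpi^{-1}(\fq)=\pi_*^{-1}(\cD^{01}).
\end{equation}

\section{The symplectic bundle of a girdled CR manifold}\label{bundle}

\subsection{The bundles $W$ and $L$}
From now on, $M$ is girdled. For a positive defining form $\vartheta$, consider
on $\bR\oplus TM$ the skew form
$$\Omega_\vartheta\big((a,X),(b,Y)\big)
=2a\,\vartheta(Y)-2b\,\vartheta(X)+d\vartheta(X,Y).$$
For $\lambda>0$, the map
$$\iota_\lambda(a,X)=(\lambda a+X\lambda,\ \lambda X)$$
pulls $\Omega_\vartheta$ back to $\Omega_{\lambda^2\vartheta}$, and
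$\iota_\lambda\iota_\mu=\iota_{\lambda\mu}$. These maps therefore glue the
quotients $(\bR\oplus TM)/\ker\Omega_\vartheta$ into one symplectic vector
bundle $(W,\Omega)$ over $M$. We check in \S\ref{triv} that it has rank four.

Each $\vartheta$ determines a section $e$ of $W$, the class of $(1,0)$, and a
$W$-valued 1-form $\theta$, where $\theta X$ is the class of $(0,X)$. They
satisfy $\Omega(e,\theta X)=2\vartheta(X)$. When $\vartheta$ is replaced by
$\lambda^2\vartheta$, they change by
\begin{equation}\label{change}
e\longmapsto\lambda e,\qquad \theta\longmapsto\lambda\theta+d\lambda\otimes e .
\end{equation}
Consequently,
$$\ell=\bR_+e\subset W\qquad\text{and}\qquad
L=\bC e+\theta(\cD^{01})\subset W^\bC$$
do not depend on $\vartheta$.

\subsection{The trivialisation in adapted coordinates}\label{triv}
Take adapted coordinates and $\vartheta=dy-p\,dx$. Give $\bR^4$ the symplectic
form $2\,d\xi^0\wedge d\xi^3+d\xi^1\wedge d\xi^2$, and let
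$\phi=(1,x,p,y-\frac12xp)$. The map $(a,X)\mapsto a\phi+X\phi$ is onto $\bR^4$
and pulls this form back to $\Omega_\vartheta$. So it identifies $W$ with the
trivial bundle with fibre $\bR^4$, in such a way that $e=\phi$ and $\theta=de$.
In particular $\ker\theta=\cE$. We use the frame of $W^\bC$ formed by $e$ and
\begin{align*}
v&=\theta Z=\big(0,1,q,\tfrac12(p-xq)\big),\\
u&=\theta\p_p=\big(0,0,1,-\tfrac12x\big),\qquad t=\theta\p_y=(0,0,0,1).
\end{align*}
We have $\Omega(e,t)=2$ and $\Omega(v,u)=1$, and the other pairs are orthogonal.
All four vectors are holomorphic in $q$, and
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & e & v & u & t\\ \hline
\p_q & 0 & u & 0 & 0\\
\p_p & u & t/2 & 0 & 0\\
Z & v & Fu & -t/2 & 0
\end{array}
\end{equation}
is the table of their derivatives. The bundle $L$ is spanned by $e$ and $v$, and
$\ol v=v+(\ol q-q)u$. Hence $i\,\Omega(v,\ol v)=2\Im q>0$, and $(\ell,L)$ is a
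marked plane in each fibre of $W$.

\section{The normal complex connection}\label{complex}

For a connection $\nabla$ on $W^\bC$, we denote its curvature by
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\begin{definition}
A connection $\nabla$ on $W^\bC$ is \emph{normal} if:
\begin{itemize}
\item[(N1)] $\nabla\Omega=0$, $\ \nabla e=\theta$ and $R(\cdot,\cdot)\,e=0$;
\item[(N2)] $\nabla_YL\subset L$ for $Y\in\cD^{01}$;
\item[(N3)] $R(\cE^{01},T^\bC M)=0$ and $R(\cD^{01},\cD^\bC)=0$.
\end{itemize}
By \eqref{change}, these conditions do not depend on $\vartheta$.
\end{definition}

\begin{prop}\label{normal}
There is exactly one normal connection. In the trivialisation of \S\ref{triv} it
satisfies $\nabla_X=X$ for $X\in\cE^\bC$, and it is the trivial connection when
$F=0$.
\end{prop}

\begin{proof}
It suffices to prove existence and uniqueness in adapted coordinates, because
uniqueness makes the local solutions agree. Write $\nabla=d+\Gamma$.

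\smallskip
\noindent{\it Conditions {\rm (N1)} and {\rm (N2)}.} Since $\theta=de$,
condition (N1) says that
$$\Gamma_X\in\fsp_4(\bC),\qquad \Gamma_Xe=0,\qquad
\Gamma_X\theta Y=\Gamma_Y\theta X .$$
As $W=\bR e\oplus\theta(TM)$, this forces $\Gamma_X=0$ for $X\in\cE^\bC$.
Therefore (N1) is equivalent to
$$\Omega(\Gamma_Xa,b)=A(\theta X,a,b),$$
where $A$ is a function whose values are symmetric trilinear forms on $\bC^4$
with $A(e,\cdot,\cdot)=0$. The unknowns are thus the ten functions
$A_{abc}=A(a,b,c)$ with $a,b,c\in\{t,u,v\}$.

The operator $\nabla_{\p_{\bar q}}$ kills $e$ and $v$. Moreover $\nabla_Ze=v$
and $\nabla_Zv=Fu+\Gamma_Zv$, and the last vector is orthogonal to $e$. Since
$L$ is Lagrangian, (N2) reduces to $\Omega(\nabla_Zv,v)=0$, that is,
\begin{equation}\label{eq0}
A_{vvv}=F .
\end{equation}

\smallskip
\noindent{\it The curvature along $\cE$.} Let $XA$ be the derivative of the
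tensor-valued function $A$ along $X$. Since $d\theta=0$,
\begin{equation}\label{curv}
\Omega(R(X,Y)a,b)=(XA)(\theta Y,a,b)-(YA)(\theta X,a,b)
+\Omega([\Gamma_X,\Gamma_Y]a,b).
\end{equation}
For $X\in\cE^\bC$ we have $(XA)(e,\cdot,\cdot)=0$, and \eqref{curv} becomes
\begin{equation}\label{curvE}
\Omega(R(X,Y)a,b)=(XA)(\theta Y,a,b).
\end{equation}
So the first half of (N3) says that the ten functions $A_{abc}$ are holomorphic
in $q$. Given this, the second half says that $R(\p_q,Z)=0$ and $R(\p_p,Z)=0$.
By \eqref{curvE}, the first of these equations is
$(\p_qA)(v,\cdot,\cdot)=0$. By \eqref{table}, it reads
\begin{equation}\label{eq1}
\begin{aligned}
3A_{uvv}&=\p_qA_{vvv}, & 2A_{uuv}&=\p_qA_{uvv}, & A_{uuu}&=\p_qA_{uuv},\\
2A_{tuv}&=\p_qA_{tvv}, & A_{tuu}&=\p_qA_{tuv}, & A_{ttu}&=\p_qA_{ttv}.
\end{aligned}
\end{equation}

\smallskip
\noindent{\it Three components of $R(\p_p,Z)$.} Put
$S(a,b)=\Omega(R(\p_p,Z)a,b)$. This is a symmetric form with $S(e,\cdot)=0$.
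The vectors $\Gamma_Xa$ lie in $e^\perp$, and for $w,w'\in e^\perp$ one has
$$\Omega(w,w')=\Omega(w,v)\Omega(w',u)-\Omega(w,u)\Omega(w',v).$$
Hence \eqref{curv} gives
\begin{multline*}
S(a,b)=(\p_pA)(v,a,b)-(ZA)(u,a,b)\\
+2A_{uva}A_{uvb}-A_{uua}A_{vvb}-A_{uub}A_{vva}.
\end{multline*}
By \eqref{table} and \eqref{eq0}, the equations $S_{vv}=S_{tv}=S_{tt}=0$ are
\begin{equation}\label{eq2}
\begin{aligned}
2A_{tvv}&=\p_pA_{vvv}-ZA_{uvv}+2A_{uvv}^2,\\
\tfrac32A_{ttv}&=\p_pA_{tvv}-ZA_{tuv}+2A_{uvv}A_{tuv}-A_{uuv}A_{tvv},\\
A_{ttt}&=\p_pA_{ttv}-ZA_{ttu}+2A_{tuv}^2-2A_{tuu}A_{tvv}.
\end{aligned}
\end{equation}
The ten equations \eqref{eq0}, \eqref{eq1}, \eqref{eq2} form a triangular
system. Each of the functions
$$A_{vvv},\ A_{uvv},\ A_{uuv},\ A_{uuu},\ A_{tvv},\ A_{tuv},\ A_{tuu},\
A_{ttv},\ A_{ttu},\ A_{ttt}$$
is given explicitly in terms of $F$ and the functions that precede it. So there
is exactly one solution, and it vanishes if $F=0$. It is holomorphic in $q$,
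because $\p_q$, $\p_p$ and $Z$ commute with $\p_{\bar q}$.

\smallskip
\noindent{\it The other components vanish.} It remains to show that $S=0$ for
this solution. Apply the Bianchi identity
$$\sum_{\text{cyclic}}\big([\nabla_{X_1},R(X_2,X_3)]+R(X_1,[X_2,X_3])\big)=0$$
to $\p_q,\p_p,Z$. Using $R(\p_q,Z)=0$ and \eqref{brackets}, we get
$$\p_q\big(R(\p_p,Z)\big)
=-[\nabla_Z,R(\p_q,\p_p)]-R(\p_q,\p_y)-F_q\,R(\p_q,\p_p).$$
Every operator $R(\p_q,Y)$ annihilates $L$, by \eqref{curvE} and
$(\p_qA)(v,\cdot,\cdot)=0$. Also, $\nabla_Z$ preserves $L$. So the right hand
side annihilates $L$, and $(\p_qS)(v,\cdot)=0$. By \eqref{table}, this means
$$2S_{uv}=\p_qS_{vv},\qquad S_{uu}=\p_qS_{uv},\qquad S_{tu}=\p_qS_{tv}.$$
Since $S_{vv}=S_{tv}=S_{tt}=0$, we conclude that $S=0$.
\end{proof}

\section{The canonical real connection}\label{real}

Let $\nabla$ be the normal connection and let
$\nb_Xa=\ol{\nabla_{\ol X}\,\ol a}$ be its conjugate. Their difference
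$B(X)=\nabla_X-\nb_X$ is a 1-form with values in $\fsp(W^\bC)$. It satisfies
\begin{equation}\label{B}
B(X)e=0,\qquad \ol{B(X)}=-B(\ol X),\qquad B(\cE^\bC)=0 .
\end{equation}
We need a real connection that still satisfies (N2). The average
$\frac12(\nabla+\nb)$ does not have this property in general: for $F=i$ it is
the trivial connection, whereas $Zv=iu\notin L$. Instead, we keep $\nabla$ along
$\cD^{01}$ and $\nb$ along $\cD^{10}$, and use a commutator for the remaining
direction.

\subsection{An auxiliary derivative}
For $X\in\cD^{10}$, define a linear form $\sigma_X$ on $\Lambda^2L$ by
$$\sigma_X(e\wedge a)=\Omega(\theta X,a),\qquad a\in L.$$
By \eqref{change}, it does not depend on $\vartheta$. Since
$\Omega(\ol v,v)\neq0$, the map $\sigma$ identifies $\cD^{10}/\cE^{10}$ with
$(\Lambda^2L)^*$. By (N2), $\nabla$ differentiates sections of this line bundle
along $\cD^{01}$. For sections $X\in\cD^{10}$ and $Y\in\cD^{01}$ we may
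therefore define $\delta_YX\in\cD^{10}/\cE^{10}$ and
$\delta_XY\in\cD^{01}/\cE^{01}$ by
$$\sigma_{\delta_YX}=\nabla_Y\sigma_X,\qquad
\delta_XY=\ol{\delta_{\ol X}\ol Y}.$$
Both expressions are tensorial in the subscript and obey the Leibniz rule in the
other argument.

\begin{lem}\label{delta}
If $X\in\cE^{10}$ and $Y\in\cD^{01}$, then $\delta_YX=0$ and
$\delta_XY=[X,Y]^{01}$ modulo $\cE^{01}$.
\end{lem}

\begin{proof}
The first claim holds because $\sigma_X=0$. For the second, work in adapted
coordinates. The operator $\nabla_{\ol X}=\ol X$ kills $e$ and $v$, so
$$(\nabla_{\ol X}\sigma_{\ol Y})(e\wedge v)=\Omega(\ol X\,\ol Ye,v)
=\Omega(\theta[\ol X,\ol Y],v).$$
Now $[\ol X,\ol Y]\in\cD^\bC$, and $\theta(\cD^{01})$ is orthogonal to $v$.
Hence $\delta_{\ol X}\ol Y=[\ol X,\ol Y]^{10}$ modulo $\cE^{10}$, and we
conjugate.
\end{proof}

\subsection{The connection $D$}

\begin{prop}\label{D}
There is exactly one real connection $D$ on $W$ that preserves $\Omega$ and
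satisfies, for all sections $X\in\cD^{10}$ and $Y\in\cD^{01}$,
\begin{gather}
D_Y=\nabla_Y,\qquad D_X=\nb_X,\label{D1}\\
D_{[X,Y]}=[\nabla_X,\nb_Y]+B(\delta_YX)+B(\delta_XY).\label{D2}
\end{gather}
\end{prop}

\begin{proof}
The last two terms make sense because $B(\cE^\bC)=0$. Again we may work locally.
Real symplectic connections satisfying \eqref{D1} exist: take a real vector
field $T$ transversal to $\cD$ and set $D_T=\frac12(\nabla_T+\nb_T)$. Fix one of
them. The others are $D+\vartheta\otimes\Phi$, with $\Phi$ a section of
$\fsp(W)$.

Let $\Xi(X,Y)$ be the right hand side of \eqref{D2} minus the left hand side. It
is a section of $\fsp(W^\bC)$, and \eqref{B} gives
\begin{equation}\label{reality}
\ol{\Xi(X,Y)}=-\,\Xi(\ol Y,\ol X).
\end{equation}
For any function $f$,
$$\Xi(fX,Y)-f\,\Xi(X,Y)=(Yf)\big(-\nabla_X+B(X)+D_X\big)=0 .$$
Together with \eqref{reality}, this shows that $\Xi$ is a tensor.

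Suppose that $X\in\cE^{10}$. Then $\nabla_X=\nb_X$, and the conjugate of the
first half of (N3) gives $[\nabla_X,\nb_Y]=\nb_{[X,Y]}$. Since
$[X,Y]\in\cD^\bC$, it follows from \eqref{D1} that
$\nb_{[X,Y]}-D_{[X,Y]}=-B([X,Y]^{01})$. So $\Xi(X,Y)=0$ by Lemma \ref{delta}.
By \eqref{reality}, $\Xi(X,Y)$ also vanishes for $Y\in\cE^{01}$.

Thus $\Xi$ is defined on the line bundle
$(\cD^{10}/\cE^{10})\otimes(\cD^{01}/\cE^{01})$. On this line bundle the Levi
form $\vartheta([X,Y])$ vanishes nowhere. Hence
$$\Xi(X,Y)=\vartheta([X,Y])\,\Phi$$
for a unique section $\Phi$ of $\fsp(W^\bC)$, which is real by \eqref{reality}.
The connection $D+\vartheta\otimes\Phi$ is the only solution.
\end{proof}

\begin{lem}\label{props}
The connection $D$ has the following properties.
\begin{itemize}
\item[i)] $\Omega(e,D_Ve)=2\vartheta(V)$ for all $V\in TM$, and $W$ is spanned
by $e$ and the vectors $D_Ve$.
\item[ii)] A vector $V\in T^\bC M$ satisfies $D_VL\subset L$ if and only if
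$V\in\cD^{01}$.
\end{itemize}
\end{lem}

\begin{proof}
i) For $V\in\cD$ we have $D_Ve=\theta V$. Next, apply \eqref{D2} to $e$ and use
$R(X,Y)e=0$:
$$D_{[X,Y]}e=\nabla_X\theta Y-\nb_Y\theta X=\theta[X,Y]+B(Y)\theta X .$$
The last term is orthogonal to $e$, because $B(Y)e=0$. Since $\cD^\bC$ and the
brackets $[X,Y]$ span $T^\bC M$, the formula follows. For the second claim, $e$
and $\theta(\cD)$ span $e^\perp$, while $D_Ve\notin e^\perp$ for $V\notin\cD$.

ii) Vectors of $\cD^{01}$ preserve $L$ by \eqref{D1} and (N2). Conversely, let
$D_VL\subset L$. Then $\vartheta(V)=0$ by (i). Subtracting $V^{01}$, we may
assume that $V\in\cD^{10}$, and we must show that $V=0$. We have
$\theta V=D_Ve\in L\cap\ol L=\bC e$, so $V=c\,\p_q$ in adapted coordinates. Then
$D_Vv=c\,u$, which lies in $L$ only if $c=0$.
\end{proof}

\section{The Cartan connection and the equivalence problem}\label{cartan}

Let $Q$ be the set of symplectic isomorphisms $\nu:\bR^4\to W_m$, $m\in M$, that
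carry $(\ell_o,L_o)$ to $(\ell,L)$. Adapted bases can be chosen smoothly near
each point, so $\pi:Q\to M$ is a principal $H$-bundle by \S\ref{model}. Let
$\varpi$ be the connection form of $D$ on $Q$. That is, for a curve $\nu_s$ in
$Q$,
$$\varpi(\dot\nu_s)=\nu_s^{-1}\,\frac{D\nu_s}{ds}\ \in\ \fg=\fsp_4(\bR)
\simeq\mathfrak{so}_{3,2}.$$

\begin{proof}[Proof of Theorem \ref{main}]
Like any connection form, $\varpi$ is equivariant and reproduces the generators
of the fundamental vector fields. Let $\widehat V\in T^\bC Q$ project to $V$.
Then $\varpi(\widehat V)\in\fq$ exactly when $D_VL\subset L$, so Lemma
\ref{props}\,(ii) gives \eqref{induces}. In particular, a real vector in the
kernel of $\varpi$ projects into $\cD^{01}\cap TM=0$. It is then vertical, and
hence zero. Since $\dim Q=10=\dim\fg$, the pair $(Q,\varpi)$ is a Cartan
connection.

\smallskip
a) A local CR equivalence $f$ pulls positive defining forms back to positive
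defining forms. So $(a,X)\mapsto(a,f_*X)$ defines a map $W|_{\cU}\to W'$ that
respects $\Omega$, $e$, $\theta$ and $L$. By the uniqueness in Propositions
\ref{normal} and \ref{D}, it also respects $\nabla$ and $D$. Composing frames
with this map gives $\wt f$, and $\wt f^*\varpi'=\varpi$.

\smallskip
b) The map $\Psi$ preserves the fundamental vector fields, and $\cV$ has
connected fibres. So $\Psi$ covers a local diffeomorphism $f$ defined on
$\pi(\cV)$, which is a CR equivalence by \eqref{induces}. Write
$\Psi=\wt f\circ\Psi_o$, where $\Psi_o:\cV\to Q$ covers the identity and
preserves $\varpi$. We must show that $\Psi_o$ is the identity.

Since $\Psi_o$ preserves the fundamental vector fields, the map
$g=\Psi_o(\nu)\circ\nu^{-1}$ depends only on $\pi(\nu)$. It is a symplectic
automorphism of $W$ over $\pi(\cV)$, with $ge=\lambda e$ for some positive
function $\lambda$. The condition $\Psi_o^*\varpi=\varpi$ says that $g$ commutes
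with $D$. By Lemma \ref{props}\,(i),
$$2\vartheta=\Omega(ge,gDe)=\Omega(\lambda e,D(\lambda e))
=2\lambda^2\vartheta,$$
so $\lambda=1$. Thus $g$ fixes $e$ and all the vectors $D_Ve$. These span $W$,
and $g$ is the identity.

\smallskip
Finally, suppose that $d\varpi+\frac12[\varpi,\varpi]=0$. By Cartan's theorem
(see \cite[Ch.~3]{Sh}), $\varpi$ is then locally the pull-back of the
Maurer--Cartan form under a local diffeomorphism $Q\to\SO^o_{3,2}$. This map
sends fibres to fibres, and by \eqref{induces} it covers a local CR equivalence
$M\to M_o$.

For the converse, consider the structure \eqref{Z} with $F=0$. Here $\nabla$ is
trivial and $B=0$, so $D$ is trivial and $\varpi$ is flat. By what we have just
proved, this structure is locally equivalent to $M_o$. Since $M_o$ is
homogeneous, (a) shows that $\varpi$ is flat on $M_o$, and hence on every
manifold locally equivalent to it.
\end{proof}

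\end{document}
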